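# Degenerate bi-Hamiltonian structures, rational Lax equations and their dispersive deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semisimple bi-Hamiltonian structures of hydrodynamic type whose metrics degenerate along any number of Casimir fields are classified. Their dispersive deformations with the same Casimirs are shown to exist to all orders, and these are classified too. The central invariants cannot depend on the Casimirs, but there is an infinite sequence of further invariants with no non-degenerate counterpart. The theory applies to rational Lax equations of Toda type with poles of any number and order. In particular, Strachan's conjecture on these equations is proved and the associated degenerate Frobenius manifolds are constructed.

## 1. Introduction

By a theorem of Dubrovin and Novikov [1], an operator
$$P^{ij}=g^{ij}(u)\,\partial+\Gamma^{ij}_k(u)\,u^k_x,\qquad \partial=d/dx,$$
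with invertible $g$ is Hamiltonian exactly when $g$ is flat and $\Gamma$ is its contravariant Levi-Civita connection. Two operators form a *pencil* if $P_\lambda=P_2-\lambda P_1$ is Hamiltonian for every $\lambda$. The pencil is *semisimple* if the roots $u^1,\dots,u^n$ of $\det g_\lambda$ are distinct and serve as coordinates. In that case $g_\lambda^{ij}=(u^i-\lambda)f^i\delta^{ij}$. Put $f^i=H_i^{-2}$ and define the rotation coefficients by
$$\partial_iH_j=\beta_{ij}H_i,\qquad i\ne j. \tag{1}$$
The pencil conditions then become [2, 3], for distinct $i,j,k$ and all $\lambda$,
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad (u^i-\lambda)\partial_i\beta_{ij}+(u^j-\lambda)\partial_j\beta_{ji}+\sum_{l\ne i,j}(u^l-\lambda)\beta_{li}\beta_{lj}+\tfrac12(\beta_{ij}+\beta_{ji})=0. \tag{2}$$

A *deformation* is a pencil $P_\lambda+\sum_{m\ge1}\epsilon^mP^{[m]}_\lambda$ in which $P^{[m]}_\lambda$ has degree $m+1$, the degree being the total number of $x$-derivatives. Deformations are *equivalent* if they are related by a Miura transformation $u\mapsto u+\sum\epsilon^mF_m$, with $F_m$ a differential polynomial of degree $m$. On taking $u$ constant and replacing $\partial$ by $\xi$, the determinant of a deformed pencil has roots
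$$\lambda_i=u^i+3c_if^i\epsilon^2\xi^2+O(\epsilon^3). \tag{3}$$
The $c_i$ are the *central invariants*. If $P^{[1]}=0$, then $3(f^i)^2c_i$ is the coefficient of $\partial^3$ in $(P_\lambda^{[2]})^{ii}$ at $\lambda=u^i$.

**Theorem 1** ([4, 5, 6]). *For a non-degenerate semisimple pencil, $c_i$ depends only on $u^i$. These functions determine a deformation up to equivalence, and every choice of them occurs.*

Much less is known when $\det g=0$. Grinberg [8] found the Hamiltonian conditions. Savoldi [9] showed, for two and three components, that even a single degenerate operator has non-trivial deformations. Degenerate pencils arose in Strachan's study [10] of the equations
$$\partial_{\tau_k}L=\{(L^{k/(N-M)})_+,L\},\qquad \{f,g\}=p\,(f_pg_x-f_xg_p), \tag{4}$$
where $L$ is a ratio of polynomials in $p$ of degrees $N>M$. He obtained a degenerate pencil for $M=1$, conjectured its form for all $M$, and asked for dispersive versions. Later work on rational reductions of the 2D Toda hierarchy, such as [11, 12], leads to non-degenerate metrics.

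The aim here is to extend both (2) and Theorem 1 to a class of degenerate pencils which contains all of Strachan's systems. A pencil of hydrodynamic type in $n+r$ fields will be called *semisimple of corank $r$* if:

- the rows and columns of both operators belonging to $r$ of the fields, the *Casimirs* $C^1,\dots,C^r$, vanish;
- the remaining $n\times n$ block of $g_1$ is invertible;
- the roots $u^i$ of the determinant of that block of $g_\lambda$ are distinct, and $(u,C)$ are coordinates.

Only the $n\times n$ blocks will be written. The level sets of $C$ will be called *leaves*.

These pencils are classified in section 2. Strachan's conjecture is proved in section 3, and the degenerate Frobenius structure is given in section 4. Deformations are constructed in section 5 and classified in section 6. The main result is Theorem 11.

Throughout, $u$ ranges over a product of bounded intervals with disjoint closures, $C$ ranges over a box, and all functions are smooth. Each $H_i$ is real or imaginary. Sections 2–4 hold equally in the holomorphic setting. The *weight* of a monomial is the number of $x$-derivatives falling on the Casimirs. A prime denotes the part of $\partial$ which acts on $C,C_x,\dots$. Thus $a'=0$ only if $a$ is independent of all these variables.

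## 2. Semisimple degenerate pencils

**Theorem 2.** *The semisimple pencils of corank $r$ are precisely the operators*
$$P^{ij}_\lambda=H_i^{-1}\circ K^{ij}_\lambda\circ H_j^{-1}, \tag{5}$$
$$K^{ii}_\lambda=(u^i-\lambda)\partial+\tfrac12u^i_x,\qquad K^{ij}_\lambda=(u^j-\lambda)\beta_{ji}u^i_x-(u^i-\lambda)\beta_{ij}u^j_x\quad(i\neq j),$$
*where $\beta(u)$ is a solution of (2) independent of $C$, and $H(u,C)$ is any family of nowhere vanishing solutions of (1). Every member of the pencil with invertible $n\times n$ metric, including $P_1$, has constant coefficients in suitable local coordinates.*

**Proof.** *Step 1.* On each leaf the Dubrovin–Novikov conditions hold for all $\lambda$. Among them are
$$\partial_sg^{lk}=\Gamma^{lk}_s+\Gamma^{kl}_s,\qquad g^{js}\Gamma^{lk}_s=g^{ls}\Gamma^{jk}_s.$$
Put $\lambda=u^i$ and contract the second with $\zeta_l\zeta_k$, where $\zeta$ spans the kernel of $g_\lambda$. This shows that the covector $(\partial_sg_\lambda)(\zeta,\zeta)=g_1(\zeta,\zeta)\,\partial_su^i$ lies in that kernel. The root is simple, so $g_1(\zeta,\zeta)\neq0$. Hence $g_2^{ij}=u^ig_1^{ij}$, and by symmetry both metrics are diagonal.

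The terms in $u_x$ are now given by the Levi-Civita connection of the leaf. Therefore
$$P_\lambda=H^{-1}(K_\lambda+A_2-\lambda A_1)H^{-1},$$
where $A_1,A_2$ are skew matrices of weight one and $\beta$ may still depend on $C$. With $U=\operatorname{diag}(u^i)$, write the middle factor as
$$(U-\lambda)\Big(\partial+\sum_ku^k_xW_k+W_0\Big),\qquad W_0=(U-\lambda)^{-1}(A_2-\lambda A_1).$$
The non-zero entries of $W_k$ are, for $j\neq k$,
$$(W_k)_{kk}=\frac1{2(u^k-\lambda)},\qquad (W_k)_{kj}=\frac{u^j-\lambda}{u^k-\lambda}\beta_{jk},\qquad (W_k)_{jk}=-\beta_{jk}.$$

*Step 2.* Fix a large $\lambda$ and choose flat coordinates $z^a(u,C)$ on the leaves. Then $P_\lambda=G\partial+\omega$, with $G$ constant and $\omega$ skew and free of $z_x$. In terms of odd variables $\theta_a$, the Jacobi identity says that
$$(G^{ab}\theta_{b,x}+\omega^{ab}\theta_b)\,\partial_a\omega^{cd}\,\theta_c\theta_d=\partial\,(T^{bcd}\theta_b\theta_c\theta_d)$$
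for some totally skew $T$. Comparing coefficients gives
$$G^{ab}\partial_a\omega^{cd}=3T^{bcd},\qquad \partial_aT=0,\qquad (T^{bcd})'=\operatorname{Alt}(\omega^{ab}\partial_a\omega^{cd}). \tag{6}$$
Now $T$ is linear in $C_x$, and the right side of the last equation contains no $C_{xx}$. So $T=0$, and $\omega$ does not depend on $z$. This means that the connection along the leaves commutes with $(\cdot)'+G^{-1}\omega$. In the frame of Step 1 the same statement reads
$$\partial_kW_0-W_k'+[W_k,W_0]=0. \tag{7}$$
Being rational in $\lambda$, this holds identically.

*Step 3.* Let $R_0$ and $R_k$ be the coefficients of $(u^k-\lambda)^{-1}$ in $W_0$ and $W_k$ at $\lambda=u^k$. Both are supported in row $k$, where their diagonal entries are $0$ and $\frac12$. The double pole of (7) therefore has coefficient
$$-R_0+[R_k,R_0]=-\tfrac12R_0.$$
Hence $(A_2)_{kj}=u^k(A_1)_{kj}$ for all $k,j$. Skew symmetry and $u^k\ne u^j$ give $A_1=A_2=0$. Equation (7) then reduces to $\beta'=0$.

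*Step 4.* Conversely, let $\beta$ and $H$ be as stated, and let $g_\lambda$ be invertible. By (2), the system $\partial_k\psi+W_k\psi=0$ has a basis of solutions $\psi^a(u)$, which may be taken independent of $C$. The forms $\sum_iH_i\psi^a_i\,du^i$ are parallel on each leaf, so they equal $dz^a$ there. In the coordinates $(z,C)$ the operator is $G^{ab}\partial$, where $G^{ab}=\sum_i(u^i-\lambda)\psi_i^a\psi_i^b$ is constant. The same argument applies to $P_1$. The Jacobi identity is polynomial in $\lambda$, so it holds for all $\lambda$. $\square$

The leaves are thus Combescure transforms of one another. Strachan observed that the metric and connection of his examples can be trivialised together, which is not so for a general degenerate operator. Theorem 2 shows that the pencil forces this.

Let $S$ be the space of solutions $k(u)$ of (1) with $k_i/H_i$ real. Let $S_m$ be the space of such solutions which also depend on $C,C_x,\dots$, as differential polynomials of weight $m$. For $k\in S_m$, let $\Delta_k$ be the derivative of (5) under $H\mapsto H+\epsilon k$, and let $Y_k$ be the flow
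$$u^i_\tau=\frac{k_i}{H_i}\,u^i_x,\qquad C_\tau=0 .$$
On a leaf, a diagonal flow preserves $P_1$ exactly when it has this form, and it then preserves the pencil [15, 5].

An *infinitesimal deformation* is a homogeneous operator $Q_\lambda$, linear in $\lambda$, such that $P_\lambda+\epsilon Q_\lambda$ is Hamiltonian modulo $\epsilon^2$. It is *trivial* if it equals
$$\mathcal L_YP=Y(P)-Y_*P-PY_*^\dagger$$
for an evolutionary vector field $Y$ which fixes $C$ and is independent of $\lambda$. Here $Y_*$ is the linearisation in $u$.

**Lemma 3.** *Let $m\ge1$, and let $Q$ be an infinitesimal deformation of degree $m+1$ whose terms all have weight at least $m$.*

*(a) If the coefficient of $\partial$ in $Q$ is $-2(u^i-\lambda)k_iH_i^{-3}\delta^{ij}$, then $k\in S_m$ and $Q=\Delta_k$.*

*(b) In general $Q=\Delta_k+\mathcal L_YP$ for some $k\in S_m$ and some $Y$.*

*(c) For $l\in S_{m-1}$ one has $\mathcal L_{Y_l}P=-\Delta_{l'}$.*

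**Proof.** The operator $P+\epsilon Q$ is of first order. Subtracting $\mathcal L_YP$, with $Y^i(u,C,C_x,\dots)$ of weight $m$, makes the roots of its metric pencil equal to $u^i$. Steps 1–3 may then be repeated modulo $\epsilon^2$, with one change. In Step 2 take the unperturbed flat coordinates to be those of Step 4, so that $\omega=O(\epsilon)$. Then (6) gives $T'=0$, and $T=0$ because it has positive weight.

It follows that $P+\epsilon Q$ has the form (5) with $\beta'=0$. The perturbation of $\beta$ has positive weight, so it vanishes. This proves (a) and (b).

In (c) the terms of weight $m-1$ cancel, because $Y_l$ preserves the pencil on each leaf. Put $V=l_i/H_i$ and $g=(u^i-\lambda)H_i^{-2}$. Up to terms containing $u_x$, the operators $P$ and $(Y_l)_*$ are diagonal, with entries $g\partial+\frac12g'$ and $V\partial$. So the coefficient of $\partial$ in $\mathcal L_{Y_l}P$ is diagonal, with entries
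$$2gV'-g'V=2(u^i-\lambda)\,l_i'\,H_i^{-3}.$$
Now apply (a). $\square$

## 3. Rational Lax equations

Put $\kappa=N-M$ and
$$L=\prod_a(p+v_a)^{\mu_a}=p^\kappa+s^1p^{\kappa-1}+\dots+s^\kappa+\sum_j\sum_{l=1}^{m_j}\frac{a_{jl}}{(p+w_j)^l}.$$
The $v_a$ are distinct and non-zero. There are $N$ zeros, with $\mu_a=1$, and poles of orders $m_j$, with $\mu_a=-m_j$ and $\sum m_j=M$. In the variables $\log v_a$ define the constant Hamiltonian operator
$$P_2^{ab}=(1-\kappa\,\delta_{ab}/\mu_a)\,\partial .$$
For simple poles this is the operator of [10, Theorem 7].

Following Dubrovin's construction on Hurwitz spaces [16], set
$$t_l=\operatorname*{res}_{\infty}L^{l/\kappa}\frac{dp}p\ \ (1\le l\le\kappa),\qquad t_{jl}=\operatorname*{res}_{-w_j}L^{l/m_j}\frac{dp}p\ \ (1\le l\le m_j),\qquad t_{j0}=\log w_j .$$
Here $\operatorname{res}_\infty$ is the coefficient of $dp/p$ at infinity. A dot will denote $d/dp$.

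**Theorem 4.** *(a) In the coordinates $(s,a,w)$ the operator $P_2$ is linear in $s^\kappa$, and it forms a pencil with $P_1=\partial P_2/\partial s^\kappa$.*

*(b) The $t$'s are coordinates in which $P_1=\eta\,\partial$ with $\eta$ constant. For simple poles, $s,a,w$ are polynomials in $t_l$, $t_{j1}$ and $e^{t_{j0}}$.*

*(c) Where $L$ has simple non-zero critical points $p_i$ with distinct critical values, the pencil is semisimple of corank one, with*
$$C=L(0),\qquad u^i=L(p_i),\qquad f^i=\kappa\,p_i^2\,\ddot L(p_i).$$

*(d) The flows (4) preserve the pencil and have the form $Y_k$ with $k\in S$.*

For simple poles, (a) and (b) establish Conjecture 1 of [10].

**Proof.** (a) Put $e_a(p)=v_a/(p+v_a)$, $\ell=p\dot L/L$ and $\chi=L_x/L$. Then $\partial L/\partial\log v_a=\mu_ae_aL$, and partial fractions give
$$\sum\mu_ae_a(p)=\kappa-\ell(p),\qquad \sum\mu_ae_a(p)e_a(q)=\kappa-\frac{p\ell(p)-q\ell(q)}{p-q},$$
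$$\sum\mu_ae_a(p)\,e_a(q)_x=\frac{pq\,(\chi(q)-\chi(p))}{(p-q)^2}+\frac{q^2\dot\chi(q)}{p-q}.$$
Substituting these, the component of $P_2$ between the fields $L(p)$ and $L(q)$ is
$$pq\left[\dot L(p)\,\partial\circ\dot L(q)+\kappa\,\frac{\dot L(p)\,\partial\circ L(q)-L(p)\,\partial\circ\dot L(q)}{p-q}+\kappa\,\frac{L_x(p)L(q)-L(p)L_x(q)}{(p-q)^2}\right].$$
This has the familiar form of the second dispersionless Toda bracket (compare [17]). The shift $L\mapsto L-\lambda$ changes only $s^\kappa$. It turns this expression into that of $P_2-\lambda P_1$, where
$$P_1(p,q)=\kappa pq\left[\frac{\dot L(p)\,\partial-\partial\circ\dot L(q)}{p-q}+\frac{L_x(p)-L_x(q)}{(p-q)^2}\right].$$
A translate of a Hamiltonian operator is Hamiltonian, which proves (a).

(b) Let $\varphi$ be a power of $L$, and let $\theta$ be the covector $\delta L\mapsto\operatorname{res}\varphi\,\delta L\,dq/q$, taken at a pole or at infinity. For any function $b(x)$, one integration by parts in $q$ gives
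$$P_1(b\theta)(p)=\kappa p\operatorname*{res}_q\frac{b_x\,\varphi(q)\big(\dot L(p)-\dot L(q)\big)+b\,\big(\dot L(p)\varphi_x(q)-L_x(p)\dot\varphi(q)\big)}{p-q}\,dq. \tag{8}$$
Up to constant factors, $dt_{jl}$ corresponds to $\varphi=L^{l/m_j-1}$ for $0\le l\le m_j$, and $dt_l$ corresponds to $\varphi=L^{l/\kappa-1}$. In the first case $\varphi$ is holomorphic at the pole. In the second, $\varphi_x$ and $\dot\varphi$ are $O(q^{-1})$. In both cases the term proportional to $b$ has no residue. So $P_1=\eta\,\partial$ in these variables, and skew-adjointness makes $\eta$ constant.

The change of variables is triangular. Indeed, $t_l-(l/\kappa)s^l$ is a polynomial in $s^1,\dots,s^{l-1}$, while $t_{j0},t_{j1},t_{j2},\dots$ determine $w_j,a_{jm_j},a_{j,m_j-1},\dots$ in turn. For a simple pole, $w_j=e^{t_{j0}}$ and $a_{j1}=-t_{j1}e^{t_{j0}}$.

(c) Both operators vanish at $p=0$, so $L(0)$ is a Casimir. There are $n=\kappa-1+\sum(m_j+1)$ critical points and $n+1$ fields. A variation $\delta L$ is a polynomial of degree at most $n$ divided by $\prod(p+w_j)^{m_j+1}$. It is therefore determined by $du^i=\delta L(p_i)$ and $dC=\delta L(0)$, so $(u,C)$ are coordinates. Evaluating the coefficient of $\partial$ at $(p_i,p_j)$ gives $g^{ij}_\lambda=(u^i-\lambda)\kappa p_i^2\ddot L(p_i)\delta^{ij}$.

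(d) With $b=1$ and the residue at infinity, (8) equals $\kappa\{\varphi_+,L\}$. The covector $\theta$ is exact, so the flows (4) are Hamiltonian for $P_1$. Setting $p=p_i$ and $p=0$ in (4) shows that they are diagonal and fix $C$. Each is therefore $Y_k$ for some $k\in S_0$. Since it preserves $P_1$, Lemma 3(c) gives $k'=0$, and then it preserves $P_2$ as well. $\square$

**Example 1.** Let $L=p+s+a/(p+w)$, and put $X_i=\sqrt{C-u^i}$. Then
$$f^1=2X_1^2\,\frac{X_2+X_1}{X_2-X_1},\qquad f^2=-2X_2^2\,\frac{X_2+X_1}{X_2-X_1},\qquad \beta_{12}=\beta_{21}=\frac{\sqrt{-1}}{2(u^1-u^2)}.$$
The metric depends on $C$ but the rotation coefficients do not, as Theorem 2 requires.

## 4. Degenerate Frobenius manifolds

By the residue theorem, $C=t_\kappa-\sum_jt_{jm_j}$. So $t^0=C$ may replace $t_\kappa$ as a flat coordinate. Call the others $t^1,\dots,t^n$. Then $\eta^{0a}=0$, and the remaining block of $\eta$ has an inverse $\eta_{ab}$.

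Put $u^0=C$. Define a commutative associative product, with unity $e$, and an Euler field by
$$\partial_A\cdot\partial_B=\delta_{AB}\partial_A,\qquad e=\sum\partial_A,\qquad E=\sum u^A\partial_A,$$
where $\partial_A=\partial/\partial u^A$ and $0\le A\le n$. The next result says that this is a degenerate Frobenius manifold in the sense of [10].

**Proposition 5.** *Locally there is a function $F(t)$ such that the structure functions and the second metric are*
$$c^a_{bc}=\eta^{ad}\partial_d\partial_b\partial_cF+\delta^a_0\,\partial_b\partial_c\big(\tfrac12C^2\big),\qquad g_2^{ab}=E^c\eta^{ad}c^b_{dc},$$
*and $E(F)=2F$ up to quadratic terms. The unity is $\partial/\partial s^\kappa$ and is flat.*

**Proof.** The field $e$ generates the shift of $L$, which translates $t^0$ and fixes $t^1,\dots,t^n$.

Let $\nabla$ be the flat connection defined by the $t$'s, with symbols $\Gamma^A_{BD}$ in the $u$-coordinates. These vanish for distinct $A,B,D$, for the following reasons.

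- If $A=0$, it is because $C$ is a flat coordinate.
- If no index is $0$, it is because the leaf metric is diagonal.
- Otherwise, use $\partial_jt^a=H_j\psi^a_j$. Since $P_1=\eta\partial$, formula (5) shows that $\psi^a$ is independent of $C$. So $\partial_0\partial_jt^a=(\partial_0\log H_j)\,\partial_jt^a$.

From $\nabla e=0$ it follows that $\Gamma^A_{BB}=-\Gamma^A_{BA}$ for $A\neq B$. As in [18], these two properties make
$$\nabla_Jc^A_{BD}=\Gamma^A_{JB}\delta_{BD}-\Gamma^A_{JB}\delta^A_D-\Gamma^A_{JD}\delta^A_B$$
symmetric in $J,B,D$. Hence $c^a_{bc}=\partial_b\partial_c\Phi^a$, with $\Phi^0=\frac12C^2$.

Since $\eta$ is diagonal in the $u$-coordinates, $\eta^{ad}c^b_{dc}$ is symmetric in $a,b$. Thus, for $a,b\geq1$, the functions $\Phi_a=\eta_{ab}\Phi^b$ have constant $\partial_a\Phi_b-\partial_b\Phi_a$. After removing linear terms, $\Phi_a=\partial_aF$. The formula for $g_2$ is immediate in the $u$-coordinates.

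Finally, $E$ generates the scaling $L(p)\mapsto\rho L(\rho^{-1/\kappa}p)$. This is affine in the $t$'s and multiplies $u^A$ and $f^i$ by $\rho$. So every third derivative of $E(F)-2F$ having a non-zero index vanishes. The remaining function of $C$ can be absorbed into $F$, since $C\ne0$. $\square$

## 5. Dispersive deformations

From now on $P_\lambda$ is any semisimple pencil of corank $r$. Deformations and Miura transformations may involve $C$ and its derivatives. Deformations are required to keep the $C^\alpha$ as Casimirs, and Miura transformations to fix them.

Let $\mathcal A$ be the algebra of differential polynomials in $u^i$, $C^\alpha$ and odd variables $\theta_i$. Write $u^{i,s}=\partial^su^i$ and $\theta_i^s=\partial^s\theta_i$. A $p$-vector is a class $Z=\int z\in\mathcal A/\partial\mathcal A$ of degree $p$ in $\theta$. An operator $P$ corresponds to $\frac12\int\theta_iP^{ij}\theta_j$. Put
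$$D_Z=\sum_{i,s}\partial^s\Big(\frac{\delta Z}{\delta\theta_i}\Big)\frac{\partial}{\partial u^{i,s}}+(-1)^p\,\partial^s\Big(\frac{\delta Z}{\delta u^i}\Big)\frac{\partial}{\partial\theta_i^s}.$$
The Schouten bracket is $[Z,\int w]=\int D_Zw$. One has $D_{[Z,W]}=\pm[D_Z,D_W]$, and $D_Z$ determines $Z$ when $p\geq1$ [20]. Write $D_\lambda=D_{P_\lambda}$, and let $\mathcal A^p_d$ be the part of $\mathcal A$ of degree $p$ in $\theta$ and of degree $d$.

The following results for non-degenerate pencils will be used together with Theorem 1.

**Theorem 6.** *Let $r=0$.*

*(a)* [19, 20] *$D_{P_1}$ has no cohomology on $\mathcal A$ in positive degree. A vector field of positive degree which preserves a non-degenerate hydrodynamic operator, or a deformation of one, is Hamiltonian.*

*(b)* [6, 7] *$H^p_d(\mathcal A[\lambda],D_\lambda)=0$ for $d>p$ and for $(p,d)=(2,2),(3,2)$. The map $\int q\mapsto\sigma$, where $D_\lambda q=\partial\sigma$, identifies infinitesimal deformations of degree $3$, modulo trivial ones, with $H^3_3$.*

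*(c)* [4, 5, 7] *An infinitesimal deformation of degree $d\ge2$ is trivial unless $d=3$ and its central invariants are not all zero. The homogeneous vector fields of positive degree which preserve the pencil are the $Y_k$ with $k\in S$.*

The construction below takes a deformed hierarchy on one leaf and uses a $C$-dependent combination of its flows as the space derivative. For constant $C$ this is a linear reciprocal transformation. Liu, Wang and Zhang [13], extending [14], proved that such transformations preserve the bi-Hamiltonian property and the central invariants. The idea of carrying the odd derivations $D_{P_a}$ through the transformation is theirs. Variable $C$ will be handled by the following criterion.

Let $\Omega$ be the $\mathcal A$-module freely generated by $\delta u^{i,s}$ and $\delta\theta^s_i$. Here $\delta:\mathcal A\to\Omega$ is an even derivation which kills $C$ and its derivatives. The other derivations are extended to $\Omega$ so as to commute with $\delta$. Put $\alpha=\theta_i\,\delta u^i$.

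**Lemma 7.** *Let $D$ be a derivation which commutes with $\partial$, kills $C$ and raises the degree in $\theta$ by $p-1$. Then $D=D_Z$ for some $Z=\int z$ if and only if $D\alpha\in\delta\mathcal A+\partial\Omega$. In that case*
$$D\alpha\equiv(-1)^{p-1}(p-1)\,\delta z\pmod{\partial\Omega}.$$

**Proof.** By the Leibniz rule,
$$D\alpha=(-1)^{p-1}\delta(\theta_iDu^i)+(-1)^p\big[\delta\theta_i\,Du^i+(-1)^p\delta u^i\,D\theta_i\big].$$
Each class in $\Omega/\partial\Omega$ has a unique representative $\delta\theta_i\,a^i+\delta u^i\,b_i$. For $\delta z$ the coefficients are the variational derivatives of $z$. So the square bracket is congruent to $\delta z$ exactly when $D=D_Z$, and then $\theta_iDu^i\equiv pz$. $\square$

**Theorem 8.** *Let $c=(c_1(u^1),\dots,c_n(u^n))$ be arbitrary, and let $h=H+\sum_{m\ge1}\epsilon^mh_m$ with $h_m\in S_m$. There is a deformation $P(c,h)$ of $P$ with the following properties.*

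*(a) Its central invariants on every leaf are $c$, and modulo $\epsilon^2$ it does not depend on $c$.*

*(b) Adding $\epsilon^mk$ to $h$, with $k\in S_m$ and $m\geq1$, adds $\epsilon^m\Delta_k+O(\epsilon^{m+1})$ to it.*

*(c) The flows $Y_k$, $k\in S$, extend to commuting flows which preserve it. They are Hamiltonian for every member with invertible $n\times n$ metric.*

**Proof.** *The hierarchy on one leaf.* Fix a leaf, with Lamé coefficients $H^0$, and write $y$ for its space variable. Choose a deformation $\Pi_\lambda$ of its pencil with central invariants $c$ and no term of order $\epsilon$. This is possible by Theorems 1 and 6(c).

For $k\in S$, the flow $(k_i/H_i^0)u^i_y$ extends uniquely to a vector field $X_k$ preserving $\Pi_\lambda$. Indeed, there is no correction at order $\epsilon$, and the obstruction at order $\epsilon^m$, $m\geq2$, is an infinitesimal deformation of degree $m+2\ge4$. So Theorem 6(c) gives both existence and uniqueness. It also gives $[X_k,X_l]=0$, since the leading term of this bracket would have degree at least two.

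Each coefficient of $X_k$ is linear in $k$, and is continuous in the $C^\infty$ topology by the closed graph theorem. Hence $X_h$ is defined, with $C,C_x,\dots$ treated as parameters, and it is smooth in $C$.

*The new variables.* Adjoin $C,C_x,\dots$ to the algebra of $y$-jets of $u$ and $\theta$, as constants for $\partial_y$. On formal series in $\epsilon$ define
$$\partial=D_{X_h}+(\cdot)' .$$
By Lemma 7 with $p=1$, there is a unique $\vartheta\in\Omega$ with $D_{X_h}\alpha=\partial_y\vartheta$. It is linear in $\theta$ and contains no $\delta\theta^s_i$. Put $V^i=H_i/H^0_i$. Modulo $\epsilon$,
$$\vartheta=\sum V^i\theta_i\,\delta u^i,\qquad \partial^su^i=(V^i)^s\,\partial_y^su^i+\cdots,\qquad \partial^s\theta_i=(V^i)^s\,\partial_y^s\theta_i+\cdots,$$
where the dots involve lower derivatives of $u$ and of $\theta$ respectively. These relations are triangular, so the $y$-jets can be expressed through the $\partial$-jets. Integration by parts then gives
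$$\vartheta\equiv\tilde\theta_i\,\delta u^i\pmod{\partial\Omega},\qquad \tilde\theta_i=V^i\theta_i+O(\epsilon).$$
The algebra is therefore $\mathcal A[[\epsilon]]$, with generators $u,\tilde\theta,C$ and derivative $\partial$. All these formulae are homogeneous when $\epsilon$ is given degree $-1$.

*Transfer of multivectors.* Let $Z=\int z\,dy$ be a multivector on the fixed leaf which commutes with every $X_k$. Then $D_Z$ commutes with $\partial$. By Lemma 7,
$$D_Z\alpha=\nu\,\delta z+\partial_y\rho,$$
where $\nu$ is a constant and $\rho$ does not involve $C$. Also $D_{X_h}z=\partial_yb$ for some $b$. Apply $D_{X_h}$ to the displayed equation and cancel $\partial_y$, which is injective on $\Omega$. Since $\rho'=0$, the result is
$$D_Z\vartheta=\nu\,\delta b+D_{X_h}\rho=\nu\,\delta b+\partial\rho .$$
Lemma 7, now in the new variables, shows that $D_Z=D_{\tilde Z}$ for a local multivector $\tilde Z$. The derivations themselves have not changed, so their commutation relations are preserved.

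Hence $P(c,h)=\tilde\Pi_\lambda$ is a pencil with Casimirs $C$. Its leading term is of hydrodynamic type, with metric
$$(u^i-\lambda)(H^0_iV^i)^{-2}\delta^{ij}=(u^i-\lambda)H_i^{-2}\delta^{ij}.$$
By Theorem 2 this leading term is $P_\lambda$.

*Property (a).* Modulo $\epsilon^2$, neither $\Pi$ nor $X_k$ depends on $c$. To find the central invariants, take $C$ constant and linearise all derivations at $\theta=0$ and constant $u$. The roots (3) are the eigenvalues of $D_{\Pi_1}^{-1}D_{\Pi_2}$ acting on the linearised $u$-jets, and this operator is the same in both descriptions. It commutes with $\partial_y=\xi$ and with $\partial=\tilde\xi$. On its $i$-th eigenspace, therefore, $\tilde\xi=V^i\xi+O(\epsilon)$. So $H_i^{-2}\tilde\xi^2=(H_i^0)^{-2}\xi^2+O(\epsilon)$, and (3) gives the same $c_i$.

*Property (b).* The change at order $\epsilon^m$ is an infinitesimal deformation of weight at least $m$. It involves only the leading terms of $\Pi$ and of the $X$'s. The coefficient of $\partial$ in it is therefore the variation of $(u^i-\lambda)h_i^{-2}\delta^{ij}$, and Lemma 3(a) applies.

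*Property (c).* The fields $\tilde X_k=Y_k+O(\epsilon)$ commute and preserve $\tilde\Pi_\lambda$. For a non-degenerate member $\Pi$, Theorem 6(a) gives $X_k=[\Pi,I]$. Each $[X_l,I]$ is a Casimir of $\Pi$ of positive degree, so it is zero. Thus $I$ also transfers, and $\tilde X_k=[\tilde\Pi,\tilde I]$. $\square$

**Example 2.** Let $n=1$, let $c$ be constant, and let $h$ be independent of $u$. The construction gives
$$P(c,h)=h^{-1}\circ\big[(u-\lambda)\partial+\tfrac12u_x\big]\circ h^{-1}+3c\,\epsilon^2\,(h^{-1}\partial)^3\circ h^{-1}.$$
This is the KdV pencil in the variable $y=\int h\,dx$. The new invariant of the next section is here the total length $\int h\,dx$, regarded as a functional of $C$.

## 6. Classification of deformations

Theorem 1, applied leaf by leaf, would allow the central invariants to vary with $C$. The next lemma excludes this. The reason is that the coefficient of the Gelfand–Fuks cocycle cannot depend on $x$.

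**Lemma 9.** *Let $Q$ be an infinitesimal deformation of degree $w+3$ whose terms all have weight at least $w$. Let $3(f^i)^2c_i$ be the coefficient of $\partial^3$ in $Q_\lambda^{ii}$ at $\lambda=u^i$. Then $c_i'=0$.*

**Proof.** Let $J\subset\mathcal A[\lambda]$ be the ideal generated by $\lambda-u^i$, all $u^{j,s}$ with $s\ge1$, and all $\theta_j^s$ with $j\ne i$. It is stable under $\partial$. By (5),
$$D_\lambda u^j\equiv0,\qquad D_\lambda\theta_j\equiv\tfrac12\delta_{ij}f^i\theta_i\theta_i^1\pmod J,$$
so it is also stable under $D_\lambda$.

In the quotient, $D_\lambda$ kills the coefficient functions and $\partial$ acts on them by the prime. Put $\zeta=\frac12f^i\theta_i$ and $\zeta_s=\partial^s\zeta$. Then $D_\lambda\zeta=\zeta\zeta_1$, which gives
$$D_\lambda(\zeta\zeta_1)=D_\lambda(\zeta\zeta_2)=0,\qquad D_\lambda(\zeta\zeta_3)=-\partial(\zeta\zeta_1\zeta_2).$$
The density $q=\frac12\theta_jQ^{jk}_\lambda\theta_k$ reduces to $6c_i\,\zeta\zeta_3$ plus multiples of $\zeta\zeta_1$ and $\zeta\zeta_2$. Hence
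$$D_\lambda q\equiv-\partial(6c_i\,\zeta\zeta_1\zeta_2)+6c_i'\,\zeta\zeta_1\zeta_2\pmod J. \tag{9}$$
The left side is a total derivative. A non-zero total derivative which is cubic in $\zeta$ has a term with at least four derivatives on the $\zeta$'s. Therefore $c_i'=0$. $\square$

**Lemma 10.** *Let $Q(C)$ be a smooth family of trivial infinitesimal deformations, of degree $d\ge2$, of the pencils on the leaves. Then $Q(C)=\mathcal L_{Y(C)}P$ on each leaf, with $Y$ smooth in $C$.*

**Proof.** Apply the construction of Theorem 8 with $\epsilon=0$ and $C$ constant. It identifies the complex of each leaf with the complex $(\mathcal A[\lambda],D_\lambda)$ of the fixed leaf, smoothly in $C$. Only $\partial$ still depends on $C$. Let $q(C)$ be a density of $Q(C)$ and write $D_\lambda q=\partial\sigma$. By triviality, $\sigma(C)$ is exact for every $C$.

Consider the two maps
$$D_\lambda:\{\gamma\in\mathcal A^2_{d-1}[\lambda]:\deg_\lambda\gamma\le1\}\longrightarrow\{\text{exact elements of }\mathcal A^3_d[\lambda]\text{ with }\deg_\lambda\le2\},$$
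$$D_\lambda:\mathcal A^1_{d-1}\longrightarrow\{\text{cocycles in }\mathcal A^2_d[\lambda]\text{ with }\deg_\lambda\le1\}.$$
Both are onto. Primitives polynomial in $\lambda$ exist, by definition in the first case and by Theorem 6(b) in the second. If a primitive has too high a degree in $\lambda$, its top coefficient is $D_{P_1}$-closed. That coefficient is then exact by Theorem 6(a), so adding a coboundary lowers the degree.

All four spaces are Fréchet spaces. This needs comment only for the exact elements. For $d\ne3$ they are all the cocycles. For $d=3$, Theorem 6(b),(c) and (9) show that they are the cocycles whose coefficients of $\theta_i\theta_i^1\theta_i^2$ vanish at $\lambda=u^i$. In both cases they form a closed subspace.

Smooth maps from a box lift along any continuous linear surjection of Fréchet spaces [21, Chapters 43, 44, 50]. So there is a smooth $\gamma(C)$ with $D_\lambda\gamma=\sigma$. Then $q-\partial\gamma$ is a smooth family of cocycles. Lifting it along the second map gives, up to sign, a density of $Y(C)$. $\square$

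For each $m\ge1$ fix a complement $\mathcal N_m$ in $S_m$ to the subspace $S_{m-1}'=\{l':l\in S_{m-1}\}$.

**Theorem 11.** *Let $P$ be a semisimple pencil of any corank. The central invariants of any deformation of $P$ are independent of the Casimirs. The deformation is equivalent to $P(c,h)$ for exactly one $c$ and exactly one $h$ with all $h_m\in\mathcal N_m$. The equivalence classes are thus in bijection with*
$$\Big(\bigoplus_{i=1}^nC^\infty(u^i)\Big)\times\prod_{m\ge1}S_m/S'_{m-1}.$$

**Proof.** *Infinitesimal deformations.* Let $Q$ be an infinitesimal deformation of degree $m+1\ge2$. If $m=2$, assume that its central invariants vanish on every leaf. It will first be shown that
$$Q=\mathcal L_YP+\Delta_k,\qquad k\in\mathcal N_m. \tag{10}$$

Let $w$ be the lowest weight occurring in $Q$, and suppose that $d=m+1-w\ge2$. The prime raises weight. So the coefficient in $Q$ of each monomial of weight $w$ in $C_x,C_{xx},\dots$ is a family of infinitesimal deformations, of degree $d$, of the leaves.

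If $d=3$, the central invariants of these families vanish. This is the hypothesis when $w=0$, and it follows from Lemma 9 when $w>0$. By Theorem 6(c) and Lemma 10, subtracting some $\mathcal L_YP$ now removes all terms of weight $w$. After finitely many steps $w\ge m$. Lemma 3(b) then gives (10) with $k\in S_m$, and Lemma 3(c) moves $k$ into $\mathcal N_m$.

*Existence of the normal form.* By (10), a given deformation can be made equal to $P(0,H+\epsilon h_1)$ modulo $\epsilon^2$. The difference at order $\epsilon^2$ is an infinitesimal deformation of degree 3. Its central invariants $c$ are those of the given deformation, because $\Delta_{h_1}$ vanishes on the leaves. By Lemma 9 and Theorem 1, each $c_i$ depends on $u^i$ alone.

By Theorem 8(a), $P(0,\cdot)$ may be replaced by $P(c,\cdot)$, after which the difference has zero central invariants. Now use induction on $m\geq2$. If the two deformations agree modulo $\epsilon^m$, apply (10) to their difference at order $\epsilon^m$. A Miura transformation removes $\mathcal L_YP$, and by Theorem 8(b) the choice $h_m=k$ accounts for $\Delta_k$.

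*Uniqueness.* The functions $c_i$ are invariants, since Miura transformations restrict to the leaves.

Suppose next that $\mathcal L_YP=\Delta_k$, with $Y$ of degree $m\geq1$ and $k\in S_m$. If the part of $Y$ of lowest weight has weight less than $m$, it preserves the pencil on each leaf. So Theorem 6(c) gives $Y=Y_l+\hat Y$, with $l\in S_{m-1}$ and $\hat Y$ of weight $m$. By Lemma 3(c), $\mathcal L_{\hat Y}P=\Delta_{k+l'}$. At $\lambda=u^i$, the coefficient of $\partial$ in the $(i,i)$ entry is $f^i\hat Y^i$ on the left and zero on the right. Therefore
$$Y=Y_l,\qquad k=-l'. \tag{11}$$

Finally, let a Miura transformation $u\mapsto u+\epsilon^mY+\cdots$, with $Y\neq0$, carry one normal form $P(c,h)$ to another, $P(c,\bar h)$. By Theorem 8(b), $h$ and $\bar h$ agree below order $m$, and $\mathcal L_YP=\pm\Delta_{\bar h_m-h_m}$. By (11) and the choice of $\mathcal N_m$, one has $Y=Y_l$ with $l'=0$. This forces $m=1$ and $l\in S$.

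Compose the transformation with the symmetry $\exp(-\epsilon\tilde X_l)$ of $P(c,h)$. The result has no term of order $\epsilon$, so by what has just been shown it is the identity. Hence $P(c,h)=P(c,\bar h)$, and $h=\bar h$ by Theorem 8(b). $\square$

Theorems 4, 8 and 11 give the following.

**Corollary 12.** *Take any $N>M$ and any pole orders, and work on a box where Theorem 4(c) applies with real critical points. For every choice of central invariants, the hierarchy (4) and its pencil have a simultaneous dispersive deformation to all orders in which $L(0)$ remains a Casimir. Every such deformation of the pencil is equivalent to exactly one normal form $P(c,h)$, and all the flows (4) extend to it.*

For corank one, $S_1=S_0'$. The first new invariant therefore appears at order $\epsilon^2$, in the form $h_2=k(u,C)\,C_x^2$ with $k$ an arbitrary family of solutions of (1).

## 7. Comments

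For $r=0$ the product in Theorem 11 is trivial and the statement reduces to Theorem 1, which has been used here and not reproved. For $r>0$ the theorem has a geometric reading. Every deformed degenerate pencil describes an ordinary bi-Hamiltonian hierarchy whose Cauchy data are placed on a curve in the space of its times. The tangent to the curve is $h$. Miura transformations can move the curve locally, but cannot change its total displacement $\int h\,dx$.

The corollary supplies the term-by-term deformations suggested at the end of [10]. They are formal series in $\epsilon$, and it has not been determined which of them come from difference Lax operators.

The assumption that the degenerate directions are Casimirs is a real restriction. There are degenerate operators for which it fails [8, 9]. Pencils of those operators, and deformations which destroy the Casimirs, are not covered.
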